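# Infinitely many traveling chimera waves in an oscillator medium with advective-diffusive coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of identical phase oscillators coupled through a diffusing and advected field. Smirnov and Pikovsky computed chimera-like traveling waves in this model for finitely many winding numbers $M$, in ranges of the advection $V$ that move toward zero as $|M|$ grows. We prove that, for any diffusion length and for phase shifts slightly below $\pi/2$, at least two waves exist for every sufficiently large $|M|$ throughout one common interval $0\le V\le V_0$. Thus infinitely many waves coexist at fixed parameters, even in the Kuramoto–Battogtokh model without advection. Their velocities obey a Bohr–Sommerfeld rule. At fixed $V>0$, the number of their unstable eigenvalues grows at least linearly in $|M|$.

## I. Introduction

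In a chimera state, a homogeneous oscillatory medium splits into a locked domain and a domain of drifting phases. Kuramoto and Battogtokh (KB) [1] found this pattern on a ring of phase oscillators, and its theory is now extensive [2]. The KB chimera stands still. It corresponds to a periodic orbit of a reversible ordinary differential equation, which is integrable for neutral coupling [3].

Moving patterns are less well understood. Xie et al. [4] observed them for sign-changing symmetric kernels, and Omel'chenko [5] computed their branches for asymmetric kernels and non-identical oscillators. The closest work is that of Smirnov and Pikovsky [6], who added advection $V$ to the KB model. They computed regular waves with winding numbers $|M|$ up to a few tens. Each computed branch occupied a limited range of $V$, and only waves with $|M|=1,2$ were found to be stable. Similar families were later computed for the cosine kernel, with and without asymmetry [7]. For integrate-and-fire networks, Avitabile et al. [8] gave numerical evidence that unstable waves with more and more spikes approach a standing bump. To our knowledge, no infinite family of waves near a chimera has been proved to exist.

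In this paper we construct such a family. The response of one phase to a prescribed slow force is known, including canard solutions and their WKB description [9–11]. Our task is to make that force self-consistent. Section II introduces the model. In Section III we determine the linear response of a standing chimera. In Section IV we construct the waves near any nondegenerate chimera (Theorem 1), deduce their coexistence at fixed parameters (Theorem 2), and count unstable eigenvalues (Theorem 3).

## II. Basic model: waves in the moving frame

The model of Ref. [6], on a ring of unit length and with instantaneous field relaxation, is

$$
\partial_t\varphi=\operatorname{Im}\big(He^{-i\varphi-i\alpha}\big),\qquad 2V\partial_xH-\partial_x^2H+\kappa^2H=\kappa^2e^{i\varphi}. \tag{1}
$$

The sign of the source agrees with the Green function and the integral equation used there. We put $\beta=\pi/2-\alpha$ and seek

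$$
\varphi=-\omega t+\phi(\xi),\qquad H=h(\xi)e^{-i\omega t},\qquad \xi=\kappa(vt-x).
$$

The variable $\xi$ has period $\kappa$, and $\oint$ denotes integration over a period. Let $c=\kappa v$, $U=V/\kappa$, $h=re^{i\theta}$, $\chi=\phi-\theta-\beta$ and $P=re^{i\chi}$. Then

$$
c\chi'=w-r\cos\chi,\qquad w=\omega-c\theta', \tag{2}
$$

$$
-h''-2Uh'+h=e^{i\phi}=e^{i\beta}P/h^*. \tag{3}
$$

Below, $r>0$ and $\theta$ is periodic. A wave with $\varphi(x+1,t)=\varphi(x,t)+2\pi M$ then has $\chi(\xi+\kappa)=\chi(\xi)+2\pi n$, where $n=-M$. Reflection changes the signs of $V$, $v$ and $M$, so we take $v>0$. We use throughout

$$
\nu=\sqrt{w^2-r^2},\qquad \rho=\frac{w-\nu}{r},\qquad \Lambda=\ln\frac{\nu}{w+\nu},
$$

with $\nu=i|\nu|$ where $r>w$, and with the principal logarithm.

## III. Standing chimera and its properties

### A. Linear response

For $c=0$, oscillators with $r>\omega$ lock at the stable zero of $\omega-r\cos\chi$, and the others rotate. In both cases the time average of $P$ is $\omega-\nu$.

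By a *standing chimera* we mean an even, nonvanishing solution of (3) with $U=0$, $\omega>0$ and $P=\omega-\nu$. We require $r>\omega$ for $|\xi|<d$, $r<\omega$ for $d<|\xi|\le\kappa/2$, and $r'(d)\ne0$. The linearization of (3) at this solution is

$$
\mathcal L(\hat h,\hat\omega,\hat U)=-\hat h''+\hat h-2\hat Uh'-e^{i\beta}\,\frac{\hat h+Z^2\hat h^*-2Z\hat\omega}{2\nu},\qquad Z=\rho e^{i\theta}. \tag{4}
$$

We remove phase and space shifts by the gauge $\hat h\perp ih,\,h'$ in real $L^2$. Since $1/\nu$ is integrable, $\mathcal L$ is Fredholm of index zero from the gauged subspace of $H^{3/4}\times\mathbb R^2$ to $H^{-5/4}$. These Sobolev spaces are chosen because $H^{3/4}\subset C^0$ and the embedding $H^{-1}\subset H^{-5/4}$ is compact.

The chimera is *nondegenerate* if $\mathcal L$ is injective, and hence invertible. In that case let $\ell(f)$ be the component $\hat U$ of $\mathcal L^{-1}(e^{i\beta}f/h^*)$. With $\delta_{-d}$ the Dirac mass at $-d$, define

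$$
f_0=i\Lambda'+\theta'\Big(\frac\omega\nu-1\Big),\qquad A=\ell(f_0),\quad B=\ell(\delta_{-d}),\quad D=\ell(i\delta_{-d}),
$$

$$
R(\Phi)=A+B\Phi-2D\ln\big(2\cos\tfrac\Phi2\big),\qquad|\Phi|<\pi. \tag{5}
$$

The rest of this section proves the following statement.

**Proposition.** *For every $\kappa>0$ and all sufficiently small $\beta>0$, there is a nondegenerate standing chimera with $D>0$ and $\min R<0$.*

### B. Chimera near neutral coupling

As in Ref. [3], we set $q=r^2\theta'$ and perturb from $\beta=0$. The equations are

$$
r''=r+\frac{q^2}{r^3}-\frac{\operatorname{Re}(e^{i\beta}P)}r,\qquad q'=-\operatorname{Im}(e^{i\beta}P), \tag{6}
$$

with $r(0)=\omega+\varepsilon$ and $r'(0)=q(0)=0$.

For $\beta=\varepsilon=0$ and $\omega<1$ we have $r''(0)=\omega-1<0$ and $q=0$. In terms of $s=\nu/\omega$, the energy integral reads

$$
\frac{r'^2}{\nu^2}=\frac{s'^2}{1-s^2}=\frac{g(s)}\omega-1,\qquad g(s)=2\int_0^1\frac{u\,du}{1+su}. \tag{7}
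$$

Write $\omega=g(m)$ with $0<m<1$, so that $s$ rises from $0$ to $m$ and returns. Put

$$
\gamma(s,m)=\frac{g(s)-g(m)}{m-s}=2\int_0^1\frac{u^2\,du}{(1+su)(1+mu)}.
$$

The period is

$$
L=2\int_0^1\left[\frac{m\,g(m)}{(1-\tau)(1-m^2\tau^2)\,\gamma(m\tau,m)}\right]^{1/2}d\tau .
$$

Here $mg(m)$ increases with $m$ and the denominator decreases. Thus $dL/dm>0$, and $L$ runs from $0$ to $\infty$. Exactly one frequency $\omega_\kappa$ gives $L=\kappa$.

For small $\beta,\varepsilon>0$, the solution of (6) crosses $r=\omega$ transversally at $d\asymp\sqrt\varepsilon$. Using $r$ as the independent variable there gives uniqueness and continuous dependence on the parameters. By compactness, the solution tends in $C^2$ to (7) as $\beta,\varepsilon\to0$. Moreover, $|\nu|^2\asymp|\xi^2-d^2|$ on $[0,\kappa/2]$, and

$$
q(\kappa/2)=\cos\beta\int_0^d|\nu|-\sin\beta\int_0^{\kappa/2}\operatorname{Re}P. \tag{8}
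$$

The first integral is of order $\varepsilon$. Hence (8) changes sign between $\varepsilon=\beta/C$ and $\varepsilon=C\beta$ for a large constant $C$. Also, $r'(\kappa/2)$ has opposite signs on the two sides of $\omega_\kappa$. The Poincaré–Miranda theorem gives a common zero, with $\omega\to\omega_\kappa$ as $\beta\to0$. Reflection extends this solution to a chimera.

This chimera has $d\asymp\sqrt\beta$ and $\|q\|_\infty+\|q'\|_1=O(\beta)$, and

$$
\int_0^d\frac{d\xi}{|\nu|}\asymp1,\qquad\int_0^{\kappa/2}\frac{d\xi}{|\nu|}=O(|\ln\beta|),\qquad\int_0^{\kappa/2}\frac{\xi\,d\xi}{|\nu|}=O(1). \tag{9}
$$

### C. Nondegeneracy

In polar variables, the linear problem with forcing $f$ is

$$
\begin{aligned}
\hat r''&=a_1\hat r+\frac{2q\hat q}{r^3}-2\hat Ur'-\frac{\operatorname{Re}\,e^{i\beta}(\hat P+f)}r,\\
\hat q'&=-2\hat Uq-\operatorname{Im}\,e^{i\beta}(\hat P+f),\qquad \hat P=\hat\omega+\frac{r\hat r-\omega\hat\omega}\nu .
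\end{aligned}\tag{10}
$$

The coefficient $a_1=1-3q^2/r^4+\operatorname{Re}(e^{i\beta}P)/r^2$ is bounded. Periodicity of $\hat\theta$ requires $\oint(\hat q/r^2-2q\hat r/r^3)=0$. The problem splits into an even part, containing $\hat\omega$, and an odd part, containing $\hat U$. In particular, $\ell$ vanishes on even forcings.

*Even part.* Let $f=0$ and $\hat\varepsilon=\hat r(0)-\hat\omega$. Then

$$
\hat P=\hat\omega\Big(1-\frac\nu{r+\omega}\Big)+\frac r\nu\big(\hat\varepsilon+\hat r-\hat r(0)\big).
$$

Gronwall's inequality and (9) give $\|\hat r'\|_\infty+\|\hat q\|_\infty\le C(|\hat\omega|+|\hat\varepsilon\ln\beta|)$. The condition $\hat q(\kappa/2)=0$ and the first relation in (9) then give $|\hat\varepsilon|\le C\sqrt\beta\,|\hat\omega|$.

Suppose nontrivial solutions exist along a sequence $\beta\to0$, and normalize them by $\hat\omega=1$. They converge to $\partial_\omega r$ for the family (7), because the limiting initial value problem is uniquely solvable by the same Gronwall argument. But

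$$
\partial_\omega r'(\kappa/2)=-\tfrac12r''(\kappa/2)\,dL/d\omega\ne0,
$$

which contradicts $\hat r'(\kappa/2)=0$.

*Odd part.* Write $f=F'+f_1$, with $F$ even and $e^{i\beta}F=F_r+iF_i$. Put

$$
\mu=\|F_r\|_1+\beta\|F\|_1+\|f_1\|_1,
$$

and let $\langle\cdot\rangle$ be the average with weight $r^{-2}$. The functions $\hat p=\hat r'+F_r/r$ and $\tilde q=\hat q+F_i$ are continuous. By adding a translation, which leaves $\hat U$ unchanged, we arrange $\hat p(0)=0$. Then $|\hat r(\xi)|\le\xi\max_{[0,\xi]}|\hat p|+C\mu$.

Multiplying the first equation of (10) by $r'$ and using the derivative of (6), we find

$$
2\hat U\oint r'^2=\oint\frac{2q}{r^3}(r'\hat q-q'\hat r)-\operatorname{Re}\,e^{i\beta}\oint\frac{r'}rf. \tag{11}
$$

Gronwall's inequality, the second equation of (10) together with periodicity of $\hat\theta$, and (11) give, respectively,

$$
\begin{aligned}
\|\hat p\|_\infty&\le C\big(|\hat U|+\beta\|\tilde q\|_\infty+\mu|\ln\beta|\big),\\
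\|\tilde q-\langle F_i\rangle\|_\infty&\le C\big(\beta|\hat U|+\sqrt\beta\,\|\hat p\|_\infty+\mu\big),\\
|\hat U|&\le C\big(\beta\|\tilde q\|_\infty+\beta^2\|\hat p\|_\infty+\mu\big).
\end{aligned}
$$

For small $\beta$ it follows that $\hat U=O(\mu)$, $\hat r=O(\mu|\ln\beta|)$ and $\hat q=\langle F_i\rangle-F_i+O(\mu)$. Taking $F=f_1=0$ completes the proof of nondegeneracy. In general, (11) becomes

$$
2\ell(f)\oint r'^2=\oint\frac{2qr'}{r^3}\big(\langle F_i\rangle-F_i\big)+\oint\Big(\frac{r'}r\Big)'F_r-\operatorname{Re}\,e^{i\beta}\oint\frac{r'}rf_1+O(\beta\mu). \tag{12}
$$

### D. Signs of the response coefficients

As $\beta\to0$, the ratio $q/\beta$ tends boundedly to $q_1=\int_\xi^{\kappa/2}P$ on $(0,\kappa)$. Leading-order integrals below are evaluated on the orbit (7). To integrate by parts we use $2r'/r^3=-(\nu^2/\omega^2r^2)'$.

The odd part of $\delta_{-d}$ corresponds to $F=\frac12\mathbf 1_{(-d,d)}$, so $B=O(\sqrt\beta)$. For $D$ we take $F=\frac i2\mathbf 1_{(-d,d)}$, so that $\mu=O(\beta d)$. Since $r'(d)\sim-(1-\omega)d$, Eq. (12) gives

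$$
2D\oint r'^2=\frac{\beta d}{\omega^2}\Big[\omega(1-\omega)-\frac{\langle P\nu^2\rangle}{\omega^2}+o(1)\Big].
$$

Now $P\nu\le\omega^2/4$, $\nu\le\omega m$ and $1-\omega=1-g(m)\ge m/3$. The bracket is therefore positive. Thus $D>0$ and $D\asymp\beta^{3/2}$.

Next we compute $A+\pi B$. On $(-d,d)$ we have $\operatorname{Im}\Lambda=\pi/2-\arctan(|\nu|/\omega)$. The Dirac masses in $f_0+\pi\delta_{-d}$ therefore form an even pair and do not contribute. What remains is

$$
F=i\operatorname{Re}\Lambda+\mathbf 1_{(-d,d)}\arctan\frac{|\nu|}\omega,\qquad f_1=\frac{qP}{r^2\nu},\qquad\mu=O(\beta|\ln\beta|).
$$

By (8) and (12), the quantity $2\beta^{-1}(A+\pi B)\oint r'^2$ tends to

$$
T=\oint\left[\frac{2q_1r'}{r^3}(\langle\Lambda\rangle-\Lambda)-\frac{1-\omega}{\omega^2}P-\frac{\omega r'^2}{\nu^2(\omega+\nu)}-\frac{q_1Pr'}{r^3\nu}\right].
$$

Integrate the first term by parts. The terms still containing $q_1$ combine into $\omega^{-2}q_1[\nu/(\omega+\nu)]'$. Integrating this by parts and adding the second term of $T$ gives

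$$
\frac1\omega\oint\frac Pr\,r''=-\oint\frac{r'^2}{\nu(\omega+\nu)}.
$$

Together with the third term, this is $-\oint r'^2/\nu^2$. With $\psi(s)=s^2(1-s)$ we obtain

$$
\omega T=\oint\frac{\psi(s)}{1-s^2}(\Lambda-\langle\Lambda\rangle)-\oint\big[g(s)-g(m)\big]. \tag{13}
$$

We show that $T<0$ for every $m$. Let

$$
\psi_1(s)=\psi\big(\min(s,\tfrac23)\big),\qquad t=\frac{s(1+m)}{m(1+s)}\in[0,1].
$$

The difference $\psi-\psi_1$ is nonincreasing, while $\Lambda=\ln[s/(1+s)]$ increases. By Chebyshev's integral inequality, replacing $\psi$ by $\psi_1-\psi_1(m)$ cannot decrease the first integral in (13). Since $\langle\Lambda\rangle-\Lambda\le\ln(1/t)$, that integral is at most

$$
\oint\frac{\psi_1(m)-\psi_1(s)}{1-s^2}\ln\frac1t .
$$

We claim that

$$
\frac{\psi_1(m)-\psi_1(s)}{1-s^2}\le\frac{m(1-t)}{1+m}\,(0.385+0.62\,t). \tag{14}
$$

For $m\le2/3$, the left side divided by $m(1-t)/(1+m)$ equals

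$$
(1+m)\Big(m+s-\frac{m^2}{1-s}\Big)\le m(1-m^2)\big[1+(1+m)t\big],
$$

where we used $s\le mt$. The two coefficients are maximal at $m=1/\sqrt3$ and $m=(1+\sqrt{17})/8$, where they are below $0.385$ and $0.62$. For $m>2/3$ and fixed $s$, the left side of (14) does not depend on $m$, while the right side increases with $m$. This proves (14).

Furthermore, $g(s)-g(m)=m(1-t)(1+s)\gamma$. The factor $(1+s)\gamma$ increases with $s$ and is at least $2/[3(1+m)]$. So the first integral in (13) is at most $\oint[g(s)-g(m)]\Psi(t)$, with the decreasing function

$$
\Psi(t)=\tfrac32(0.385+0.62\,t)\ln(1/t).
$$

By (7), the measure $[g(s)-g(m)]\,d\xi$ has density $\sqrt{1-t}$ times an increasing function of $t$. The mean of $\Psi$ in this measure is therefore at most

$$
\tfrac32\int_0^1\Psi\sqrt{1-t}\,dt=\tfrac32\Big[0.385\big(\tfrac83-2\ln2\big)+0.248\big(\tfrac{31}{15}-2\ln2\big)\Big]<0.993 .
$$

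Hence $T<0$, and $A+\pi B$ is negative and of order $\beta$. Finally,

$$
R(\pi-\beta^2)=A+\pi B+O(\beta^{3/2}|\ln\beta|)<0,
$$

which proves the Proposition.

## IV. Traveling wave solutions

We now fix $\kappa$, $\beta$ and any nondegenerate chimera, marked by the subscript $0$. We put $J=\oint\operatorname{Re}\nu_0>0$. The waves will be parametrized by $\Phi\in(-\pi,\pi)$, and the small parameter is

$$
k=-2ic\ln(1+e^{i\Phi})=c\,\Phi-2ic\ln\big(2\cos\tfrac\Phi2\big),\qquad |k|\ge c. \tag{15}
$$

### A. Phase profile in a slowly moving field

Cut the ring at $\pm\kappa/2$. We prescribe a periodic $C^1$ field $h$ such that $|h''|\le3$ and $c\operatorname{Lip}(h'')$ is bounded on the cut interval. Estimates below are uniform as $|k|+\|h-h_0\|_\infty+|\omega-\omega_0|\to0$. By interpolation, $h\to h_0$ in $C^1$.

Let $d\eta=\frac12(w+r)\,d\xi$ and $Q=(w-r)/(w+r)$. For a nonzero real solution of

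$$
c^2y_{\eta\eta}+Qy=0,
$$

the function $Y=y-icy_\eta$ satisfies $2cY'=i(wY-rY^*)$. Consequently $\chi=2\arg Y$ solves (2), and

$$
P=w-ic\,(\ln Y^{*2})'. \tag{16}
$$

The potential $Q$ is bounded in $W^{2,\infty}$ and has two simple zeros $\xi_\pm\to\pm d$. At distances greater than $Nc^{2/3}$ from them, the Liouville–Green bounds [12, Ch. 6] give a basis of WKB solutions, together with their derivatives, with relative error $O(N^{-3/2})$. Closer to the zeros, the rescaled equation converges to the Airy equation. Letting $N\to\infty$ slowly yields the usual connection formulas with relative error $o(1)$.

Put $S=(2c)^{-1}\int_{\xi_-}^\xi|\nu|$ in the locked domain. Define $y_A\simeq\frac12|Q|^{-1/4}e^{-S}$ by its WKB Cauchy data at $\xi=0$. Define $y_B\simeq|Q|^{-1/4}e^{S}$ by the Cauchy data of the rescaled function Bi at $\xi_-$. We choose

$$
y=y_B\cos\tfrac\Phi2+y_A\sin\tfrac\Phi2, \tag{17}
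$$

which depends continuously on $h,\omega,c,\Phi$.

The term $y_A$ can dominate only where $e^{2S}\cos\frac\Phi2\le1$. This is an interval $I_c$ of length $O(|k|^{2/3})$ next to $\xi_-$. It is the canard segment, along which the phase follows the unstable locked state. Beyond $I_c$ the solution grows, and it reaches $\xi_+$ as a multiple of Ai. In the drifting domain, $y$ is asymptotically proportional to $Q^{-1/4}\cos\Theta$, where

$$
\Theta=\frac1{2c}\int_{\xi_-}^\xi\nu-\frac\pi4+\frac\Phi2\quad(\xi<\xi_-),\qquad \Theta=\frac1{2c}\int_{\xi_+}^\xi\nu-\frac\pi4\quad(\xi>\xi_+).
$$

The respective amplitudes are $1$ and $2e^{S(\xi_+)}\cos\frac\Phi2$. For unit amplitude, with $z=e^{2i\Theta}$,

$$
Y^{*2}\simeq\tfrac12e^{-\Lambda-2i\Theta}(1+\rho z)^2,\qquad e^{i\chi}\simeq\frac{\rho+z}{1+\rho z}. \tag{18}
$$

In the locked domain, well beyond $I_c$, we have $Y^{*2}\simeq\frac i2e^{-\Lambda+2S}(2\cos\frac\Phi2)^2$. These expressions combine into

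$$
\ln Y^{*2}=\text{const}-\frac ic\int_{\xi_-}^\xi\nu-\Lambda+\frac{ik}c\,\mathbf 1_{\xi>\xi_-}+E. \tag{19}
$$

Away from $\pm d$, the remainder $E$ is $o(1)$ in the locked domain and $2\ln(1+\rho z)+o(1)$ in the drifting domain.

No multiple of $2\pi i$ is lost in (19). Indeed, $\chi$ crosses $\pi$ modulo $2\pi$ exactly at the zeros of $y$, always upward, and the $j$th zeros of Ai and Bi correspond to $|\Theta|\simeq(j-\frac12)\pi$. This fixes the branch at $\xi_+$, and at $\xi_-$ for $\Phi=0$. Other values of $\Phi$ follow by continuity.

The WKB and Airy forms bound $|Y|$ above and below by the dominant exponential times $(|Q|+c^{2/3})^{\mp1/4}$, up to constants. Also, $y$ has at most one zero in the locked domain. Hence

$$
|E|\le C\big(1+\big|\ln|Q|\big|\big)+C\frac{|k|}c\,\mathbf 1_{I_c}.
$$

Since $\ln(1+\rho z)$ has zero mean in $\Theta$, the function $cE/|k|$ is bounded in $L^2$ and tends weakly to zero. In particular, (16) gives $P=w-\nu+O(|k|)$ in $H^{-1}$.

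If $e^{i\chi}$ matches across the cut, then by (18) the jump of $E$ there is $o(1)$. Compactness of $H^{-1}\subset H^{-5/4}$ then gives the sharper formula

$$
P=w-\nu+ic\Lambda_0'+k\,\delta_{-d}+o(|k|)\quad\text{in }H^{-5/4}. \tag{20}
$$

### B. Construction of self-consistent waves

Let $X=(h-h_0,\omega-\omega_0,U)$ satisfy the gauge. Let $\mathcal F$ be the left side of (3) minus the right side, with $\chi$ given by (17). For real $a\neq0$ and real $b$,

$$
\Big|\sqrt{a+b}-\sqrt a-\frac b{2\sqrt a}\Big|\le\frac{C|b|}{\sqrt{|a|}}\min\Big(1,\frac{|b|}{|a|}\Big).
$$

The zeros of $\nu_0^2$ are simple, so $\nu$ can be linearized in $L^1$ with remainder $O((\|X\|+c)^{3/2})$. Therefore

$$
\mathcal F=\mathcal LX+O(\|X\|^{3/2}+|k|). \tag{21}
$$

When $e^{i\chi}$ matches across the cut, (20) improves this to

$$
\mathcal F=\mathcal LX-e^{i\beta}(cf_0+k\delta_{-d})/h_0^*+o(\|X\|+|k|). \tag{22}
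$$

A Newton step with $\mathcal L$ would destroy the bound on $h''$, because $1/\nu_0$ is singular. We therefore replace the three singular coefficients in (4) by smooth $L^1$ approximations. This gives an operator $\mathcal L_s$ with $\|I-\mathcal L_s^{-1}\mathcal L\|\le\frac14$.

Let $\mathcal K$ be the set of pairs $(X,c)$ with

$$
\|X\|\le\delta,\qquad|h''|\le3,\qquad\operatorname{Lip}(h'')\le K_0n,\qquad\frac J{4\pi n}\le c\le\frac J{\pi n},
$$

where the Lipschitz bound refers to the cut interval. This set is convex, compact, and nonempty for large $n$. Restrict $\Phi$ by $\cos\frac\Phi2\ge e^{-\sigma n}$, so that $|k|\le C(\sigma+1/n)$. Define a continuous map by setting $\tilde X=X-\mathcal L_s^{-1}\mathcal F$ and taking for $\tilde c$ the point of the allowed interval nearest to $c+\Delta$, where

$$
\Delta=\chi(\kappa/2)-\chi(-\kappa/2)-2\pi n.
$$

We choose $K_0$ large, then $\delta$ small, and then $\sigma$ and $1/n$ small. The map preserves $\mathcal K$. First, (21) gives $\|\tilde X\|\le\frac12\|X\|+C|k|\le\delta$. Second, we have

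$$
\tilde h''=\tilde h-e^{i\phi}+(\text{terms of size }O(\delta)\text{ with bounded Lipschitz constant}).
$$

Since $|h_0|\le1$ and $|\phi'|\le(\omega+r)/c$, both bounds on $h''$ are reproduced.

By (19), $\Delta=c^{-1}\oint\operatorname{Re}\nu-2\pi n+O(1)$. This is positive at the lower end of the interval for $c$ and negative at the upper end. Every fixed point thus has $\Delta=0$ and $\mathcal F=0$. It is a smooth traveling wave with $M=-n$ and $\|X\|\le C|k|$.

Fixed points exist by the continuation theorem of Leray–Schauder and Browder [13]. It states that, for a continuous family of self-maps of a compact convex subset of a Banach space, parametrized by a closed interval, the fixed points contain a connected set that projects onto the whole interval.

### C. Results: existence and velocity of traveling waves

Taking the imaginary part of (19) across the ring, and applying $\mathcal L^{-1}$ to (22), we obtain the following.

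**Theorem 1.** *For any nondegenerate standing chimera there are $\sigma>0$ and $n_0$ with this property. For each $n\ge n_0$ there is a connected family of traveling waves with $M=-n$, along which $V$ varies and $\Phi$ covers the range $\cos\frac\Phi2\ge e^{-\sigma n}$. As $k\to0$, these waves satisfy $\|h-h_0\|_\infty+|\omega-\omega_0|=O(|k|)$ and*

$$
\frac1{\kappa v}\oint\operatorname{Re}\nu\,d\xi=2\pi|M|+\Phi+o(1),\qquad V=\kappa^2v\,R(\Phi)+o(|k|). \tag{23}
$$

Combined with the Proposition, this gives the main result, which has no nondegeneracy hypothesis.

**Theorem 2.** *For every $\kappa>0$ there is $\beta_0>0$ such that, for each $\alpha\in(\pi/2-\beta_0,\pi/2)$, there are $V_0>0$ and $n_0$ with this property. For every $V\in[0,V_0]$ and every $M\le-n_0$, model (1) has at least two traveling waves with winding number $M$ that are not related by phase or space shifts. Their fields lie within $O(V+|M|^{-1})$ of the field of a standing chimera, and*

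$$
v=\frac J{2\pi\kappa|M|}\Big[1+O\big(V+|M|^{-1}\big)\Big].
$$

*Proof.* Take the chimera of the Proposition and fix $\Phi_0$ with $R(\Phi_0)<0$. By (23), every fixed point with $\Phi=\Phi_0$ has $V<0$ once $n$ is large.

At both ends of the range of $\Phi$, Eq. (15) gives $\operatorname{Im}k\ge\sigma J/2\pi-O(1/n)$ and $\operatorname{Re}k=O(1/n)$. Choose $\sigma$ so small that the error in the second relation of (23) is below $\kappa D|k|/2$. Since $D>0$, both ends then have $V>V_0$, with $V_0>0$ independent of $n$.

Apply the continuation theorem separately on the two sides of $\Phi_0$. Each of the two connected sets attains every $V\in[0,V_0]$. The resulting waves differ, because a wave determines its $\Phi$ through (17). They are not shifts of each other, because the gauge selects a unique shift near $h_0$. Finally, (23) gives $|k|\le C(V+1/n)$, and the stated estimates follow. ∎

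For any nondegenerate chimera with $D\ne0$, whatever its phase shift, the same argument and reflection give two waves whenever $C/|M|\le|V|\le V_0$.

### D. Results: instability of traveling waves

**Theorem 3.** *After decreasing $V_0$ if necessary, fix $V\in(0,V_0]$. There is a constant $C_V>0$ such that each wave constructed in Theorem 2 with $|M|\ge C_V$ has at least $|M|/C_V$ eigenvalues with positive real part, counted with multiplicity.*

A phase perturbation in the moving frame obeys $\partial_tu=(K-\mathcal D)u$, where

$$
\mathcal D=c\,\partial_\xi+a,\qquad a=-r\sin\chi=c(\ln|Y|^2)',
$$

$$
Ku=-\operatorname{Re}\big(\hat he^{-i\theta-i\chi}\big),\qquad-\hat h''-2U\hat h'+\hat h=e^{i\beta}\,iPu/h^*.
$$

These formulas define real operators, which we complexify in $L^2$. The singular values of $K$ are $O(j^{-2})$. Let $\Pi$ be the orthogonal projector onto the neutral modes $1$ and $\phi'$, and put $K_1=K-\Pi$. Replacing $K$ by $K_1$ only moves two eigenvalues from $0$ to $-1$.

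The proof compares two operators. The canard makes $\mathcal D^{-1}$ exponentially large, whereas $\mathcal G=(\mathcal D-K_1)^{-1}$ is only polynomially large. This discrepancy forces many unstable eigenvalues.

*Step 1. If $|k|$ and $c/|k|$ are small, then $\|\mathcal G\|\le C|\ln c|/c$.*

Consider waves with $k\to0$ and $c/|k|\to0$. Cut the ring at the right end $\xi_1$ of $I_c$, and continue $y$ to $(\xi_1-\kappa,\xi_1)$. Then $y\simeq Q^{-1/4}\cos\Theta$ in the drifting domain, and $y$ decays on both sides of it. Choose a second solution $\tilde y\simeq Q^{-1/4}\sin\Theta$ with $c(y\tilde y_\eta-y_\eta\tilde y)=1$. It grows on both sides.

Now let $S\ge0$ be the integral of $|\nu|/2c$ from the drifting domain, and put $Q_c=|Q|+c^{2/3}$. Section IV A gives

$$
C^{-1}Q_c^{1/4}\le|Y|e^S\le CQ_c^{-1/4},\qquad|\tilde Y|e^{-S}\le CQ_c^{-1/4}. \tag{24}
$$

Define

$$
\Gamma=-Y(Y^*+i\tilde Y^*)=1-|Y|^2-i(y\tilde y+c^2y_\eta\tilde y_\eta).
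$$

Differentiation gives $c\Gamma'=a\Gamma-iP$. So, if $\mathcal Du=b$, then on the ring

$$
iPu=\Gamma b-(c\Gamma u)'+\hat k\,\delta_{\xi_1},\qquad\hat k=c\,u(\xi_1)[\Gamma], \tag{25}
$$

where $[\Gamma]$ is the jump at the cut. There (17) gives $cy_\eta/y\simeq\vartheta|Q|^{1/2}$, with $\vartheta=3$ or $1/3$, while $c\tilde y_\eta/\tilde y\simeq\pm|Q|^{1/2}$ on the two sides. The Wronskian yields $[\Gamma]\simeq2i|Q|^{-1/2}/(1-\vartheta^2)$. Thus $\hat k$ is asymptotically imaginary for real $u$.

The function $W=c|Y|^2u$ satisfies $W'=|Y|^2b$. Integrating inward from the two ends and using (24), we find

$$
|W|e^{2S}+cQ_c^{1/2}\big(|u|+|\Gamma u|\big)\le C\big(|\hat k|+\|Q_c^{-1/2}b\|_1\big). \tag{26}
$$

Now let $(\mathcal D-K_1)u_0=f$ with $u_0$ real, and write $-\Pi u_0=\hat\omega-\varsigma c\phi'$. Add neutral modes to $u_0$ to obtain a function $u$ whose field $\hat h$ satisfies the gauge. Then

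$$
b=Ku+\hat\omega-\varsigma(\omega-r\cos\chi)+f.
$$

We claim that

$$
\|\hat h\|_\infty+|\hat\omega|+|\varsigma|+|\hat k|\le C\|Q_c^{-1/2}f\|_1. \tag{27}
$$

Otherwise there is a sequence along which the left side equals $1$ and the norm on the right tends to zero. By (24)–(26), $\hat h$ is bounded in $W^{1,3/2}$, so a subsequence converges uniformly. We pass to the limit in (25) term by term.

- The term $c\Gamma u=W\Gamma/|Y|^2$ is bounded in $L^{3/2}$ and tends weakly to zero. Inside the locked domain this holds because $We^{2S}\to0$. Inside the drifting domain, $W$ converges locally uniformly along a subsequence, and $\Gamma/|Y|^2\simeq-2\rho z/(1+\rho z)$ has zero mean.
- In $\Gamma b$ we use (18) and $\Gamma\simeq-r(\rho+z)/\nu$, with $z=0$ in the locked domain. The resulting expressions for $\Gamma$ and $\Gamma e^{\pm i\chi}$ are holomorphic in the unit disk of $z$, so averaging sets $z=0$. The coefficient of $\varsigma$ vanishes, because $r(\rho+1/\rho)=2w$. The other terms, multiplied by $e^{i\beta}/h^*$, reproduce the coupling term in (4).

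The limit therefore solves $\mathcal L(\hat h,\hat\omega,0)=e^{i\beta}\hat k\delta_{-d}/h_0^*$ with imaginary $\hat k$. Since $D\ne0$, we get $\hat k=0$, and then $\hat h=\hat\omega=0$.

Finally, $\int|Y|^2b\to0$ because $W\to0$ at both ends, while $\int|Y|^2(\omega-r\cos\chi)\to J$. Hence $\varsigma\to0$ as well. This contradiction proves (27).

Since $\|Q_c^{-1/2}\|_2^2=O(|\ln c|)$, estimates (26) and (27) give $\|u_0\|_2\le Cc^{-1}|\ln c|\,\|f\|_2$. The operator $\mathcal D-K_1$ has index zero, so Step 1 follows.

*Step 2. Bounds on the characteristic function.*

Fix $V$ and let $n\to\infty$. Then $c\asymp1/n$ and, by (23), $|k|\asymp V$, so Step 1 applies. The mean $\bar a$ of $a$ is close to $\kappa^{-1}\int_{-d}^d|\nu_0|$, so $\bar a\ge2a_0$ for some fixed $a_0>0$. In the half-plane $\operatorname{Re}\lambda>-a_0$, the eigenvalues of $K_1-\mathcal D$ are the zeros, with multiplicity, of the holomorphic Fredholm determinant

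$$
\mathcal E(\lambda)=\det\big[I-K_1(\lambda+\mathcal D)^{-1}\big].
$$

We use standard properties of determinants [14]. For large $\operatorname{Re}\lambda$ we have $|\mathcal E-1|\le\frac12$, uniformly in $n$.

For an upper bound, put $\mathcal R=(\lambda+c\partial_\xi+\bar a)^{-1}$. Its squared Hilbert–Schmidt norm is $O(1/c)$. The operator $(a-\bar a)\mathcal R$ is quasinilpotent, because adding any complex multiple of $a-\bar a$ to $c\partial_\xi$ is a similarity transformation. Hence

$$
\mathcal E={\det}_2\big[I+(a-\bar a-K_1)\mathcal R\big]\,e^{-\operatorname{tr}K_1\mathcal R}.
$$

Carleman's inequality $|\det_2(I+\mathcal T)|\le\exp(\frac12\|\mathcal T\|_{HS}^2)$ gives $c\ln|\mathcal E|\le C$ in the half-plane.

For a lower bound at the origin, take the solution (17) that is smooth across $\xi_1$. Multiply $|Y|^{-2}$ by a cutoff equal to one near $\xi_1$ and supported within distance $|I_c|/2\asymp V^{2/3}$ of it. Since $\mathcal D|Y|^{-2}=0$ and $|Y|^{-2}$ decays exponentially on both sides of $\xi_1$, the resulting function satisfies

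$$
\|\mathcal Du\|_2\le e^{-2\delta_1/c}\|u\|_2
$$

for some $\delta_1(V)>0$. So $I+K_1\mathcal G=\mathcal D\mathcal G$ has a singular value at most $e^{-2\delta_1/c}\|\mathcal G\|$, and

$$
\frac1{|\mathcal E(0)|}=|\det(I+K_1\mathcal G)|\le e^{-2\delta_1/c}\|\mathcal G\|\prod_{j\ge1}\Big(1+\frac{C\|\mathcal G\|}{j^2}\Big).
$$

The product is at most $\exp(C\|\mathcal G\|^{1/2})$. By Step 1, $c\ln|\mathcal E(0)|\ge\delta_1$ for large $n$.

*Step 3. Counting the zeros.*

Suppose that, along a sequence of waves, $\mathcal E$ has only $o(1/c)$ zeros in $\operatorname{Re}\lambda>0$. The functions $c\ln|\mathcal E|$ are subharmonic and bounded above in $\operatorname{Re}\lambda>-a_0$, and they tend to zero for large $\operatorname{Re}\lambda$. A subsequence therefore converges in $L^1_{\rm loc}$ to a subharmonic function $\mathcal U$, which dominates the pointwise upper limit [15, Theorem 4.1.9]. In particular, $\mathcal U(0)\ge\delta_1$.

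The Laplacian of $c\ln|\mathcal E|$ is $2\pi c$ times the counting measure of the zeros. Hence $\mathcal U$ is harmonic in $\operatorname{Re}\lambda>0$, and so it vanishes there. But a segment is non-thin at its endpoint [16, Section 3.8], which means that

$$
\mathcal U(0)=\limsup_{\lambda\downarrow0}\mathcal U(\lambda)=0 .
$$

This contradiction proves Theorem 3. ∎

## V. Discussion

We have shown that a standing KB chimera is accompanied by infinitely many smooth traveling waves. The winding number fixes the velocity through a quantization rule. The advection is balanced by the way in which oscillators enter the locked domain. At fixed $V>0$ and large $|M|$, they follow the unstable locked phase over a distance of order $V^{2/3}$ before reaching the stable one. This canard lets all branches with large $|M|$ cover a common interval of $V$, and it also makes them unstable. Its exponential sensitivity may explain why the shooting computations of Ref. [6] found only limited ranges of $V$. The branches also cross $V=0$, so the waves do not require asymmetric coupling.

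The constants $\beta_0$, $V_0$ and $n_0$ are not explicit, and we do not claim that the particular phase shifts simulated in Ref. [6] lie in the range of Theorem 2. At those values Theorem 1 applies provided the standing chimera is nondegenerate, which we have not checked. Stability at $V=0$ remains open. Our results concern regular waves in the continuous medium, and they do not determine the velocity of the turbulent chimera.
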